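\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setkomafont{sectioning}{\normalcolor\bfseries}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hilb}{\mathscr{H}}
\newcommand{\vac}{\varnothing}

\title{Positivity improvement survives ultraviolet renormalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

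\begin{document}
\maketitle

\begin{abstract}
Consider Hamiltonians on Fock space with linear coupling and an ultraviolet cutoff that are uniformly bounded from below and converge in the strong resolvent sense. We prove that the resolvent and the semigroup of the limit improve positivity if and only if its form factor is strictly positive. Nothing is assumed about the dispersion relations, the counterterms or the strength of the singularity. This settles the case of the Bogoliubov--Fr\"ohlich Hamiltonian. An example shows that a lower bound on the limit alone is not sufficient. For a large class of polaron models we also prove explicit two-sided bounds on the kernel of the semigroup, which are uniform in the cutoff and new even for the Nelson model.
\end{abstract}

\section{Introduction}

A bounded operator on an $L^2$-space improves positivity if it turns every non-zero, non-negative function into a strictly positive one. When the resolvent of a Hamiltonian has this property, there is at most one ground state, and it has no zeros~\cite{Fa72}. In quantum field theory the Hamiltonian is often known only as a limit of regularised operators. Strict inequalities may be lost in a limit, so the property has to be established anew after renormalisation.

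The standard examples are polaron models, in which one particle is coupled linearly to a Bose field. At total momentum $P\in\R^d$ their Hamiltonian is formally
\begin{equation}\label{eq:formal}
 \Omega(P-\ud\Gamma(k))+\ud\Gamma(\omega)-a(v)-a^*(v),
\end{equation}
acting on the symmetric Fock space over $L^2(\R^d)$. Here $\Omega$ and $\omega$ are the dispersion relations of the particle and the field, and $v\geq0$ is the form factor. If $v\notin L^2$, one introduces a cutoff $\Lambda$, subtracts a constant $E_\Lambda$ and lets $\Lambda\to\infty$. This was carried out for the Nelson model in~\cite{Ne64,Ca71}. For the more singular Bogoliubov--Fr\"ohlich model, which describes an impurity in a condensate, it was done by Lampart~\cite{La20}, who later treated a whole class of subcritical interactions~\cite{La23}.

With a cutoff, positivity improvement in the momentum representation is due to Fr\"ohlich~\cite{Fr73,Fr74}, see also~\cite{Mo05}. For the renormalised Nelson Hamiltonian it was proved by Miyao~\cite{Mi19}. He extended his argument to an abstract criterion~\cite{Mi21}, which requires decompositions of the renormalised operator into form sums of low- and high-momentum parts, with matching form domains. Lampart~\cite{La21} gave a different proof, based on an explicit description of the domain. Hinrichs and Hiroshima~\cite{HH24} found a third, using Feynman--Kac formulas, and also covered the relativistic Nelson model in two dimensions. Each of these methods needs detailed information on the limiting operator. Both~\cite{La21} and~\cite{HH24} name the Bogoliubov--Fr\"ohlich Hamiltonian as a case that remains to be treated.

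In this article we show that no such information is needed. Every limit of uniformly semibounded cutoff Hamiltonians with a strictly positive form factor has a positivity-improving resolvent (Theorem~\ref{thm:main}). The reason is that the commutator of the Hamiltonian with a spectral projection of a \emph{local} number operator is bounded and does not involve the counterterms. It therefore passes to the limit, and the interaction can be recovered from it.

We then make the result quantitative for a class of models that includes those of Nelson and Bogoliubov--Fr\"ohlich. The kernel of the semigroup, divided by a single scalar function of time, lies between two explicit kernels that need no renormalisation (Theorem~\ref{thm:bounds}). For the Nelson Hamiltonian this strengthens the main theorem of~\cite{La21} to a pointwise lower bound on the resolvent with numerical constants, valid for every mass, momentum and coupling.

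\section{Results}

We first specify what we mean by a renormalised Hamiltonian. The general theorem is stated in Section~\ref{sect:res-pos} and the quantitative bounds in Section~\ref{sect:res-bounds}.

\subsection{Notation and definition of the Hamiltonians}

Let $(M,\ud k)$ be a $\sigma$-finite measure space with $L^2(M)$ separable, and let $\hilb$ be the symmetric Fock space over $L^2(M)$, with vacuum $\vac$. For $\psi\in\hilb$ and a list $K=(k_1,\dots,k_n)$ we write $\psi(K):=\sqrt{n!}\,\psi^{(n)}(K)$. In this normalisation, for real $v$,
\begin{equation}\label{eq:a}
 (a^*(v)\psi)(K)=\sum_{j=1}^n v(k_j)\psi(\hat K_j),\qquad (a(v)\psi)(K)=\int_M v(q)\psi(K,q)\,\ud q,
\end{equation}
where $\hat K_j$ is the list without $k_j$. We set $\Phi(v):=a(v)+a^*(v)$. A \emph{multiplication operator} multiplies $\psi(K)$ by a symmetric measurable function of $K$. An example is the number $N_A:=\ud\Gamma(1_A)$ of bosons in a set $A\subset M$.

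We write $\psi\geq0$, respectively $\psi>0$, if the inequality holds almost everywhere in every sector. A bounded operator $T$ \emph{preserves positivity} if $T\psi\geq0$ for all $\psi\geq0$. It \emph{improves positivity} if $T\psi>0$ for all non-zero $\psi\geq0$. The notation $T\unrhd S$ means that $\langle\phi,T\psi\rangle\geq\langle\phi,S\psi\rangle$ for all $\phi,\psi\geq0$.

We call $L-\Phi(v)$ a \emph{regular Hamiltonian} if $L$ is a real multiplication operator that is bounded from below, $0\leq v\in L^2(M)$, and $a(v)$, $a^*(v)$ are infinitesimally $L$-bounded. Such an operator is self-adjoint on $D(L)$ and bounded from below. The vectors in $D(L)$ with finitely many bosons form a core.

\begin{definition}\label{def:ren}
A self-adjoint operator $H$ on $\hilb$ is a \emph{renormalised Hamiltonian} with form factor $v\geq 0$ if there are regular Hamiltonians $H_\Lambda=L_\Lambda-\Phi(v_\Lambda)$, $\Lambda\in\N$, such that
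\begin{enumerate}[label=(\roman*)]
 \item $H_\Lambda\to H$ in the strong resolvent sense;
 \item there are measurable sets $A_1\subset A_2\subset\dots$ with union $M$ such that, for every $j$, $1_{A_j}v_\Lambda\to1_{A_j}v$ weakly in $L^2(M)$.
\end{enumerate}
The limit is called \emph{stable} if $\inf_\Lambda\inf\sigma(H_\Lambda)>-\infty$.
\end{definition}

For a stable limit, $\ue^{-tH_\Lambda}\to\ue^{-tH}$ strongly for all $t>0$. Conversely, convergence of the semigroups implies stability by the uniform boundedness principle. The counterterms are part of $L_\Lambda$ and may depend arbitrarily on the momenta, so a renormalisation of the masses is also allowed. The condition $v\geq0$ is a convention, since a phase of $v$ is removed by the second quantisation of that phase, which commutes with all multiplication operators.

By a \emph{polaron model} we mean the case $M=\R^d$ with measurable functions $\Omega\geq0$, $\omega>0$, $v\geq0$ such that $v,\,\omega^{-1/2}v\in L^2_{\mathrm{loc}}$. We then set
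\begin{equation}
 L_P:=\Omega(P-\ud\Gamma(k))+\ud\Gamma(\omega),\qquad H_\Lambda(P):=L_P-\Phi(v_\Lambda),\qquad v_\Lambda:=1(|k|\leq\Lambda)\,v.
\end{equation}
These operators are regular, by the usual bounds of $a(v_\Lambda)$, $a^*(v_\Lambda)$ in terms of $\ud\Gamma(\omega)^{1/2}$, and (ii) holds trivially. We denote by $H(P)$ the strong resolvent limit of $H_\Lambda(P)-E_\Lambda$, for real numbers $E_\Lambda$, whenever it exists.

\subsection{Positivity of the resolvent}\label{sect:res-pos}

A self-adjoint operator is \emph{irreducible} if $0$ and $1$ are the only projections that are multiplication operators and commute with its resolvent.

\begin{thm}\label{thm:main}
Let $H$ be a renormalised Hamiltonian with form factor $v$.
\begin{enumerate}[label=\alph*)]
 \item $H$ is irreducible if and only if $v>0$ almost everywhere.
 \item Suppose that the limit is stable. If $v>0$ almost everywhere, then $(H+\lambda)^{-1}$ and $\ue^{-tH}$ improve positivity for all $\lambda>-\inf\sigma(H)$ and $t>0$. Otherwise none of these operators does.
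\end{enumerate}
\end{thm}

Stability is used only to show that positivity is preserved. It cannot be weakened to a lower bound on $H$, as we prove in Appendix~\ref{app}.

\begin{prop}\label{prop:example}
For $M=\N$ there is a renormalised Hamiltonian $H\geq0$ with $v>0$, obtained with the sharp cutoffs $v_\Lambda(j)=1(j\leq\Lambda)v(j)$, such that $\ue^{-tH}$ fails to preserve positivity for some $t>0$.
\end{prop}

\begin{cor}\label{cor:models}
The resolvent and the semigroup of $H(P)$ improve positivity, for all $P$, in the following models.
\begin{enumerate}[label=\alph*)]
 \item The Bogoliubov--Fr\"ohlich model, where $d=3$ and, with $b,c,g>0$,
 \[
  \Omega(p)=p^2/2,\qquad \omega(k)=(c^2k^2+b^2|k|^4)^{1/2},\qquad v(k)=g|k|\,\omega(k)^{-1/2}.
 \]
 \item Every model satisfying the hypothesis of~\cite[Assumption~1.1]{La23} with $v>0$ almost everywhere.
\end{enumerate}
If $\inf\sigma(H(P))$ is an eigenvalue, it is simple and has a strictly positive eigenvector. In particular, the Bogoliubov--Fr\"ohlich Hamiltonian has a unique ground state for $|P|<c$.
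\end{cor}

\begin{proof}
In case a), $H_\Lambda(P)-E_\Lambda$ converges in the norm resolvent sense for suitable $E_\Lambda$~\cite{La20,HL24}. The limit is stable by Proposition~\ref{prop:stable} below, since $v^2/(\omega(1+\omega))$ is bounded and of order $|k|^{-4}$ at infinity.

In case b), strong resolvent convergence is part of the main theorem of~\cite{La23}. Its proof writes $H_\Lambda(P)-E_\Lambda$ as the sum of a non-negative operator and a remainder whose norm is bounded uniformly in $\Lambda$. So this limit is stable too.

Theorem~\ref{thm:main} thus applies, and simplicity follows from the Perron--Frobenius--Faris theorem~\cite{Fa72}. In case a) a ground state exists for $|P|<c$ by~\cite{HL24}.
\end{proof}

The models in b) have dispersion relations growing like $|k|^\gamma$, $\gamma\in\{1,2\}$, and $v\lesssim|k|^{-\alpha}$ with $0<d-2\alpha<2\gamma$. They may require arbitrarily many divergent counterterms. For the Nelson model and its two-dimensional relativistic version the semigroups converge (see~\cite{MM18} and the references in~\cite[Sect.~2.2]{HH24}). Theorem~\ref{thm:main} therefore also contains the positivity theorems for these fibre Hamiltonians in~\cite{Mi19,La21,HH24}.

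\subsection{Pointwise bounds}\label{sect:res-bounds}

In this section we consider polaron models with the following property.

\begin{assumption}\label{ass}
The functions $\omega$ and $v$ are even, and there is a symmetric L\'evy process $X$ on $\R^d$ with $\E\,\ue^{\ui p\cdot X_t}=\ue^{-t\Omega(p)}$.
\end{assumption}

This includes $\Omega(p)=p^2$ and $\Omega(p)=(p^2+m^2)^{1/2}-m$, and places no restriction on the growth of $v$.

To state the bounds, fix $t>0$. A \emph{history} consists of three lists of momenta $K^+,K^-,K^0$, of lengths $n_+,n_-,n_0\in\N_0$, and times $s^\pm\in[0,t]^{n_\pm}$. The boson $k_i^+$ is present after time $s_i^+$, the boson $k_i^-$ is present before time $s_i^-$, and those in $K^0$ are present throughout. Let $K(\tau)$ be the list of bosons present at time $\tau$, and $p(\tau):=P-\sum_{k\in K(\tau)}k$. Given $\phi,\psi\geq0$, we define a measure on the set of all histories by
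\begin{equation}\label{eq:rho}
 \ud\rho_t:=\frac{\phi(K^+,K^0)\,\psi(K^-,K^0)}{n_+!\,n_-!\,n_0!}\,\ue^{-\int_0^t\sum_{k\in K(\tau)}\omega(k)\,\ud\tau}\prod_{k\in(K^+,K^-)}v(k)\;\ud K^+\ud K^-\ud K^0\,\ud s^+\ud s^-,
\end{equation}
and set
\begin{equation}
 W_t^\Omega(\phi,\psi):=\int\ue^{-\int_0^t\Omega(p(\tau))\,\ud\tau}\,\ud\rho_t\in[0,\infty].
\end{equation}
This is the part of the Dyson series in which no emitted boson is reabsorbed. The total mass $W^0_t(\phi,\psi)$ of $\rho_t$ is the same quantity for an infinitely heavy particle.

\begin{thm}\label{thm:bounds}
Let Assumption~\ref{ass} hold, and suppose that $H(P)$ and $H(0)$ exist as stable limits, with the same $E_\Lambda$. Let $Z(t):=\langle\vac,\ue^{-tH(0)}\vac\rangle$. Then for all $t>0$ and $\phi,\psi\geq0$
\begin{equation}\label{eq:bounds}
 Z(t)\,W_t^\Omega(\phi,\psi)\leq\langle\phi,\ue^{-tH(P)}\psi\rangle\leq Z(t)\,W_t^0(\phi,\psi).
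\end{equation}
\end{thm}

The theorem includes the operators with cutoff, by taking $v$ with bounded support and $E_\Lambda=0$. Both inequalities are equalities if $\Omega=0$, and the first is an equality if $v=0$.

For $\lambda>0$ let $G_\lambda:=(L_P+\lambda)^{-1}a^*(v)$ and
\begin{equation}
 R_0(\lambda):=\sum_{i,j=0}^\infty G_\lambda^i\,(L_P+\lambda)^{-1}(G_\lambda^*)^j.
\end{equation}
We only use matrix elements of $R_0(\lambda)$ between non-negative vectors. By~\eqref{eq:a} these are integrals of non-negative functions, so they are always defined. Retaining only the vacuum in the middle factor gives
\begin{equation}\label{eq:R0}
 \langle\phi,R_0(\lambda)\psi\rangle\geq\frac{\langle\phi,\chi_{P,\lambda}\rangle\langle\chi_{P,\lambda},\psi\rangle}{\Omega(P)+\lambda},\qquad
 \chi_{P,\lambda}(K):=\sum_{\pi\in\mathfrak S_n}\prod_{j=1}^n\frac{v(k_{\pi(j)})}{L_P(k_{\pi(1)},\dots,k_{\pi(j)})+\lambda}.
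\end{equation}
Note that $\chi_{P,\lambda}>0$ if $v>0$. For the Nelson model and large $\lambda$, $R_0(\lambda)$ is the inverse of $(1-G_\lambda)^*(L_P+\lambda)(1-G_\lambda)$, the leading term in the representation of $H(P)$ used in~\cite{La21}. It turns out to bound the full resolvent from below.

\begin{cor}\label{cor:bounds}
Assume the hypothesis of Theorem~\ref{thm:bounds}.
\begin{enumerate}[label=\alph*)]
 \item Let $\mu$ be the spectral measure of $H(0)$ in the vacuum. For $\lambda>-\inf\sigma(H(P))$ and $E>-\lambda$,
 \[
  (H(P)+\lambda)^{-1}\unrhd\mu\big((-\infty,E]\big)\,R_0(\lambda+E).
 \]
 \item Consider the Nelson model: $d=3$, $\Omega(p)=p^2$, $\omega(k)=(k^2+m^2)^{1/2}$, $v=g\omega^{-1/2}$ and $E_\Lambda=-\int v_\Lambda^2/(k^2+\omega)\,\ud k$. For all $m\geq0$, $g>0$, $P\in\R^3$ and $\lambda>\max\{-\inf\sigma(H(P)),-9g^2\}$,
 \[
  (H(P)+\lambda)^{-1}\unrhd\ue^{-3g^2}R_0(\lambda+9g^2).
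 \]
 \item If $v>0$ and $H(0)$ has a ground state $\psi_0$, normalised by $\langle\vac,\psi_0\rangle=1$, then almost everywhere
 \[
  \sum_{\pi\in\mathfrak S_n}\prod_{j=1}^n\frac{v(k_{\pi(j)})}{L_0(k_{\pi(1)},\dots,k_{\pi(j)})}\leq\psi_0(k_1,\dots,k_n)\leq\prod_{j=1}^n\frac{v(k_j)}{\omega(k_j)}.
 \]
\end{enumerate}
\end{cor}

Upper bounds of the type in c) go back to Fr\"ohlich~\cite{Fr73}. The lower bound says that the leading order of perturbation theory underestimates the ground state, at every coupling and in every sector.

Since the bounds are uniform in the cutoff, they also allow us to remove either of the two hypotheses, convergence or stability.

\begin{prop}\label{prop:dichotomy}
Let Assumption~\ref{ass} hold and $v>0$ almost everywhere. Suppose that $H_\Lambda(P)-E_\Lambda\geq-C$ for all $\Lambda$, and let $\lambda>C$. Then every weak accumulation point of $(H_\Lambda(P)-E_\Lambda+\lambda)^{-1}$ either is zero or improves positivity.
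\end{prop}

\begin{prop}\label{prop:stable}
Let Assumption~\ref{ass} hold and suppose that
\begin{equation}\label{eq:J}
 \int_{\R^d}\frac{v(k)^2}{\omega(k)(1+\omega(k))}\,\ud k<\infty.
\end{equation}
If $H_\Lambda(P)-E_\Lambda$ converges to a self-adjoint operator in the strong resolvent sense, then the limit is stable.
\end{prop}

\begin{rem}
The example of Proposition~\ref{prop:example} is not of the form~\eqref{eq:formal}. We do not know whether a semibounded but unstable limit can fail to preserve positivity in a polaron model with $\Omega(p)=p^2$ that violates~\eqref{eq:J}.
\end{rem}

\section{Proof of positivity}

\subsection{A commutator that needs no renormalisation}

Let $H$ be as in Definition~\ref{def:ren}. For a measurable set $A$ contained in some $A_j$, and $n\in\N_0$, we define
\begin{equation}
 \Pi_{A,n}:=1(N_A\leq n),\qquad B_{A,n}:=a^*(1_Av)\,1(N_A=n).
\end{equation}
The operator $B_{A,n}$ is bounded, with norm at most $\sqrt{n+1}\,\|1_Av\|$.

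\begin{lem}\label{lem:comm}
For $z\in\C\setminus\R$ we have
\begin{equation}\label{eq:comm}
 [\Pi_{A,n},(H-z)^{-1}]=(H-z)^{-1}(B_{A,n}^*-B_{A,n})(H-z)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Write $\Pi=\Pi_{A,n}$, $B=B_{A,n}$ and $B_\Lambda=a^*(1_Av_\Lambda)1(N_A=n)$. On vectors in $D(L_\Lambda)$ with finitely many bosons, $\Pi$ commutes with $L_\Lambda$ and with $\Phi(1_{M\setminus A}v_\Lambda)$. Since $a^*(1_Av_\Lambda)$ raises $N_A$ by one, we have on these vectors
\[
 [a^*(1_Av_\Lambda),\Pi]=B_\Lambda,\qquad[a(1_Av_\Lambda),\Pi]=-B_\Lambda^*.
\]
Hence $[H_\Lambda,\Pi]=B_\Lambda^*-B_\Lambda$ on a core of $H_\Lambda$. The right-hand side is bounded, so $\Pi$ leaves $D(H_\Lambda)$ invariant and the identity holds there. This gives~\eqref{eq:comm} with $H_\Lambda$, $B_\Lambda$ in place of $H$, $B$.

A matrix element of $a^*(f)1(N_A=n)$ is a bounded linear functional of $f\in L^2(A)$. By (ii), the operators $B_\Lambda$ are thus uniformly bounded and converge weakly to $B$. As $(H_\Lambda-z)^{-1}$ and its adjoint converge strongly, we may pass to the limit in every matrix element of the identity.
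\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of a)]
Assume that $v>0$ almost everywhere. Let $Q$ be a projection that is a multiplication operator and commutes with the resolvent. It also commutes with $\Pi=\Pi_{A,n}$, and hence with the left-hand side of~\eqref{eq:comm}. With $B=B_{A,n}$, it follows that
\[
 (H-z)^{-1}[Q,B^*-B](H-z)^{-1}=0.
\]
The resolvent is injective and has dense range, so $Q$ commutes with $B-B^*$. It then commutes with $B=(1-\Pi)(B-B^*)\Pi$.

The vacuum sector is one-dimensional, so after replacing $Q$ by $1-Q$ if necessary we have $Q\vac=0$. For $A=A_j$ and every $n$ we obtain
\begin{equation}
 \sqrt{n!}\;Q\,(1_Av)^{\otimes n}=Q\,B_{A,n-1}\cdots B_{A,0}\vac=B_{A,n-1}\cdots B_{A,0}\,Q\vac=0.
\end{equation}
Since $(1_Av)^{\otimes n}>0$ almost everywhere on $A^n$, the function defining $Q$ vanishes almost everywhere on $A_j^n$, for all $j$ and $n$. Hence $Q=0$.

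Conversely, if $v$ vanishes on a set of positive measure, it vanishes on a set $A\subset A_j$ of finite positive measure. Then $B_{A,0}=0$. By Lemma~\ref{lem:comm} the projection $\Pi_{A,0}$, which is neither $0$ nor $1$, commutes with the resolvent.
\end{proof}

\begin{proof}[Proof of b)]
If $v$ vanishes on a set $A$ as above, then $(H+\lambda)^{-1}\vac$ and $\ue^{-tH}\vac$ lie in the range of $\Pi_{A,0}$ and are not strictly positive. So let $v>0$. The passage from irreducibility to positivity improvement is standard (see~\cite{Si73} and~\cite[Sect.~XIII.12]{RS4}), and we include the argument for completeness.

For fixed $\Lambda$ and all large $\gamma$, the series
\[
 (H_\Lambda+\gamma)^{-1}=(L_\Lambda+\gamma)^{-1}\sum_{j=0}^\infty\big(\Phi(v_\Lambda)(L_\Lambda+\gamma)^{-1}\big)^j
\]
converges, and each term preserves positivity. So $\ue^{-tH_\Lambda}=\lim_n(1+tH_\Lambda/n)^{-n}$ preserves positivity. By stability the same holds for $\ue^{-tH}$, and thus for its Laplace transform $R(\lambda):=(H+\lambda)^{-1}$, $\lambda>-\inf\sigma(H)$.

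Let $\psi\geq0$ be non-zero and $u:=R(\lambda)\psi$. Then $u\geq0$ and $u\neq0$. Let $Q$ be multiplication by the indicator function of $\{u>0\}$. For $\gamma>\lambda$ the resolvent identity gives
\[
 (\gamma-\lambda)R(\gamma)u=u-R(\gamma)\psi\leq u.
\]
Hence $R(\gamma)f$ lies in the range of $Q$ whenever $0\leq f\leq u$. Such $f$ span a dense subspace of this range. So the range is invariant under the self-adjoint operator $R(\gamma)$, and $Q$ commutes with the resolvent. By a) we have $Q=1$, that is, $u>0$.

Finally, let $\phi,\psi\geq0$ be non-zero and $t>0$. The function $s\mapsto\langle\phi,\ue^{-sH}\psi\rangle$ is non-negative and analytic on $(0,\infty)$, and its Laplace transform is strictly positive. It is therefore positive at some $s\in(0,t)$. The pointwise minimum $f$ of $\phi$ and $\ue^{-sH}\psi$ is then non-zero, and
\[
 \langle\phi,\ue^{-tH}\psi\rangle\geq\langle f,\ue^{-(t-s)H}f\rangle>0.\qedhere
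\]
\end{proof}

\section{Proof of the pointwise bounds}

\subsection{Expansion of the semigroup}

In this subsection $\Lambda$ and $t$ are fixed, and $\rho_t$ is defined with $v_\Lambda$ in place of $v$. We describe the bosons that are emitted and then reabsorbed by the finite measure
\begin{equation}
 \ud\nu:=\frac1{j!}\prod_{i=1}^j v_\Lambda(q_i)^2\,\ue^{-(b_i-a_i)\omega(q_i)}\,1(0<a_i<b_i<t)\,\ud q_i\,\ud a_i\,\ud b_i,
\end{equation}
on the disjoint union over $j\in\N_0$. Their total momentum at time $\tau$ is $q(\tau):=\sum_i q_i1(a_i<\tau<b_i)$. For a step function $p:[0,t]\to\R^d$ we set
\begin{equation}
 F(p):=\int\ue^{-\int_0^t\Omega(p(\tau)-q(\tau))\,\ud\tau}\,\ud\nu.
\end{equation}
The next lemma is a form of Wick's theorem. For $\phi=\psi=\vac$ see~\cite{DS25}. A related expansion is obtained from the Feynman--Kac formula in~\cite{HH24}.

\begin{lem}\label{lem:wick}
For $\phi,\psi\geq0$ we have $\langle\phi,\ue^{-tH_\Lambda(P)}\psi\rangle=\int F(p)\,\ud\rho_t$. In particular, $Z_\Lambda(t):=\langle\vac,\ue^{-tH_\Lambda(0)}\vac\rangle=F(0)$.
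\end{lem}

\begin{proof}
By monotone convergence we may assume that $\phi$ and $\psi$ contain at most $n$ bosons. Iterating Duhamel's formula gives
\[
 \ue^{-tH_\Lambda(P)}\psi=\sum_{\ell=0}^\infty\;\int\limits_{0<t_1<\dots<t_\ell<t}\ue^{-(t-t_\ell)L_P}\Phi(v_\Lambda)\cdots\Phi(v_\Lambda)\ue^{-t_1L_P}\psi\;\ud t_1\cdots\ud t_\ell.
\]
Indeed, both the $\ell$-th term and the $\ell$-th remainder are bounded in norm by a constant times $(2t\|v_\Lambda\|)^\ell\sqrt{(n+\ell)!}/\ell!$.

Take the scalar product with $\phi$, insert~\eqref{eq:a} and expand all sums. Every term is non-negative, so the order of sums and integrals is irrelevant. In each term, a creation operator removes one variable from the list. There are two possibilities for this variable.
\begin{itemize}
 \item It is an argument of $\phi$. These variables form $K^+$.
 \item It is the integration variable of an annihilation operator acting at a later time. These are the $q_i$, created at time $a_i$ and annihilated at time $b_i$.
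\end{itemize}
The variables of the remaining annihilation operators are arguments of $\psi$ and form $K^-$. The remaining arguments of $\phi$ are also arguments of $\psi$ and form $K^0$. The exponentials of $L_P$ combine to
\[
 \exp\Big(-\int_0^t\Big(\Omega(p(\tau)-q(\tau))+\sum_{k\in K(\tau)}\omega(k)\Big)\ud\tau-\sum_i(b_i-a_i)\omega(q_i)\Big).
\]

It remains to check the combinatorial factors. The scalar product carries the factor $1/(n_++n_0)!$. There are $(n_++n_0)!/n_0!$ ways to assign arguments of $\phi$ to the $n_+$ creation operators of the first kind, and all contribute equally. This leaves $1/n_0!$. Summing over the sequences of operators and their pairings amounts to integrating over all times for which each of the three lists $s^+$, $s^-$, $(a_i)$ is increasing and $a_i<b_i$. Dropping the three orderings produces the factor $1/(n_+!\,n_-!\,j!)$.
\end{proof}

The following inequalities are the key to Theorem~\ref{thm:bounds}. The upper one is a diamagnetic inequality, related to Gross's bound $\inf\sigma(H(0))\leq\inf\sigma(H(P))$~\cite{Gr72}. The lower one uses a symmetrisation in the spirit of Ginibre's inequalities~\cite{Gi70}.

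\begin{lem}\label{lem:F}
Under Assumption~\ref{ass}, every step function $p$ satisfies
\begin{equation}\label{eq:F}
 \ue^{-\int_0^t\Omega(p(\tau))\,\ud\tau}F(0)\leq F(p)\leq F(0).
\end{equation}
Moreover, $F(0)=\E\,\ue^{S}$ with
\begin{equation}\label{eq:S}
 S:=\int\limits_{0<a<b<t}\int_{\R^d}v_\Lambda(k)^2\,\ue^{-(b-a)\omega(k)}\cos\big(k\cdot(X_b-X_a)\big)\,\ud k\,\ud a\,\ud b.
\end{equation}
\end{lem}

\begin{proof}
For $x,y\in\R^d$, expand $\E\big[(1-\cos(x\cdot X_s))(1-\cos(y\cdot X_s))\big]\geq0$, divide by $s$ and let $s\to0$. This gives
\begin{equation}\label{eq:par}
 \tfrac12\big(\Omega(x+y)+\Omega(x-y)\big)\leq\Omega(x)+\Omega(y).
\end{equation}
The measure $\nu$ is invariant under a simultaneous change of sign of all $q_i$. By convexity of the exponential and~\eqref{eq:par},
\[
 F(p)=\int\tfrac12\Big(\ue^{-\int_0^t\Omega(p-q)}+\ue^{-\int_0^t\Omega(p+q)}\Big)\ud\nu\geq\ue^{-\int_0^t\Omega(p)}\int\ue^{-\int_0^t\Omega(q)}\,\ud\nu.
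\]
As $\Omega$ is even, the last integral equals $F(0)$.

For a step function $f$, independence of the increments gives $\E\,\ue^{\ui\int f\cdot\ud X}=\ue^{-\int\Omega(f)}$. Summing the exponential series and using that $v$ and $\omega$ are even, we find $\int\ue^{-\ui\int q\cdot\ud X}\ud\nu=\ue^S$. Hence, by Fubini's theorem,
\[
 F(p)=\E\big[\ue^{\ui\int p\cdot\ud X}\,\ue^S\big]\leq\E\,\ue^S=F(0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds} and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $W^\Omega_{t,\Lambda}$ be defined with $v_\Lambda$ in place of $v$. Lemmas~\ref{lem:wick} and~\ref{lem:F} give
\begin{equation}\label{eq:cutoff}
 Z_\Lambda(t)\,W^\Omega_{t,\Lambda}(\phi,\psi)\leq\langle\phi,\ue^{-tH_\Lambda(P)}\psi\rangle\leq Z_\Lambda(t)\,W^0_{t,\Lambda}(\phi,\psi).
\end{equation}
Multiply by $\ue^{tE_\Lambda}$ and let $\Lambda\to\infty$. The semigroups converge by stability, and $W^\Omega_{t,\Lambda}$, $W^0_{t,\Lambda}$ increase to $W^\Omega_t$, $W^0_t$ by monotone convergence.
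\end{proof}

For later use we note that~\eqref{eq:cutoff} with $\phi=\psi=\vac$ reads
\begin{equation}\label{eq:vac}
 \ue^{-t\Omega(P)}Z_\Lambda(t)\leq\langle\vac,\ue^{-tH_\Lambda(P)}\vac\rangle\leq Z_\Lambda(t).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
In $W_t^\Omega$, keep only the histories in which all times $s^-_i$ precede all times $s^+_j$. Their contribution is the sum of the terms in the Dyson series in which every annihilation operator acts before every creation operator. The Laplace transform in $t$ replaces each exponential of $L_P$ in these terms by a resolvent, so
\begin{equation}\label{eq:laplace}
 \int_0^\infty\ue^{-\lambda t}\,W_t^\Omega(\phi,\psi)\,\ud t\geq\langle\phi,R_0(\lambda)\psi\rangle\qquad(\lambda>0).
\end{equation}
By Theorem~\ref{thm:bounds}, a bound $Z(t)\geq c\,\ue^{-Et}$ for all $t$ thus implies $(H(P)+\lambda)^{-1}\unrhd c\,R_0(\lambda+E)$. Such a bound holds with $c=\mu((-\infty,E])$, which proves a).

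For b), let $\eps(k):=k^2+\omega(k)$. From~\eqref{eq:S} we obtain
\[
 \E\,S=\int v_\Lambda^2\Big(\frac t\eps-\frac{1-\ue^{-t\eps}}{\eps^2}\Big)\ud k.
\]
The first term equals $-tE_\Lambda$. By Jensen's inequality and $\omega(k)\geq|k|$,
\begin{align*}
 -\log Z(t)\leq\int v^2\,\frac{1-\ue^{-t\eps}}{\eps^2}\,\ud k
 &\leq t\int_{|k|\leq1}\frac{v^2}{\eps}\,\ud k+\int_{|k|>1}\frac{v^2}{\eps^2}\,\ud k\\
 &\leq4\pi g^2\Big(t\int_0^1\frac{\ud r}{1+r}+\int_1^\infty\frac{\ud r}{r(1+r)^2}\Big).
\end{align*}
The last expression equals $4\pi g^2(t\log2+\log2-\tfrac12)$, which is at most $9g^2t+3g^2$.

For c), take $P=0$ and $\psi=\vac$, so that $n_-=n_0=0$. Since $\phi\geq0$ is arbitrary, \eqref{eq:bounds} means that almost everywhere
\[
 \prod_{j=1}^nv(k_j)\int_{[0,t]^n}\ue^{-\int_0^tL_0(K(\tau))\,\ud\tau}\,\ud s^+\leq\frac{(\ue^{-tH(0)}\vac)(K)}{Z(t)}\leq\prod_{j=1}^nv(k_j)\frac{1-\ue^{-t\omega(k_j)}}{\omega(k_j)}.
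\]
By Theorem~\ref{thm:main} the ground state is unique and not orthogonal to $\vac$. So the middle term converges to $\psi_0$ in norm as $t\to\infty$. On the left, split the integral according to the order of the times and use their successive differences as variables. The interval before the first time contributes nothing to the exponent, because $\Omega(0)=0$. The left-hand side therefore increases to the sum stated in c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Let $R$ be the weak limit along a subsequence and $r:=\langle\vac,R\vac\rangle$. Let $\mu_\Lambda$ be the spectral measure of $H_\Lambda(P)-E_\Lambda$ in the vacuum, and $z_\Lambda(t):=\int\ue^{-tx}\ud\mu_\Lambda(x)$. By~\eqref{eq:cutoff} and~\eqref{eq:vac},
\begin{equation}\label{eq:z}
 z_\Lambda(t)\,W^\Omega_{t,\Lambda}(\phi,\psi)\leq\langle\phi,\ue^{-t(H_\Lambda(P)-E_\Lambda)}\psi\rangle\leq\ue^{t\Omega(P)}z_\Lambda(t)\,W^0_t(\phi,\psi).
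\end{equation}

Suppose that $r>0$, and choose $E$ with $E+\lambda>4/r$. For large $\Lambda$ in the subsequence,
\[
 \frac r2\leq\int\frac{\ud\mu_\Lambda(x)}{x+\lambda}\leq\frac{\mu_\Lambda((-\infty,E])}{\lambda-C}+\frac r4.
\]
So $z_\Lambda(t)\geq c\,\ue^{-Et}$ with $c=(\lambda-C)r/4$. Then~\eqref{eq:z}, \eqref{eq:laplace} and monotone convergence give $R\unrhd c\,R_0(\lambda+E)$. By~\eqref{eq:R0}, $R$ improves positivity.

Suppose that $r=0$. For fixed $t>0$, $\ue^{-tx}$ is bounded by a multiple of $(x+\lambda)^{-1}$ on $[-C,\infty)$, so $z_\Lambda(t)\to0$. If $\phi,\psi\geq0$ have finitely many bosons and bounded support, then $W_t^0(\phi,\psi)<\infty$ because $v\in L^2_{\mathrm{loc}}$. The middle term of~\eqref{eq:z} then tends to zero, and it is bounded by $\ue^{Ct}\|\phi\|\|\psi\|$. Dominated convergence gives $\langle\phi,R\psi\rangle=0$. These vectors span a dense subspace, so $R=0$.
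\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We show that the vacuum has a fixed amount of spectral weight near the bottom of the spectrum. Overlap bounds of this kind are familiar from existence proofs for ground states, see~\cite{Sp98}.

Set $J:=\int v^2(1-\ue^{-\omega})\omega^{-2}\,\ud k$, which is finite by~\eqref{eq:J}. For $\Omega=0$, that is $X=0$, \eqref{eq:cutoff} is an equality and $Z_\Lambda$ is given by~\eqref{eq:S}. At $t=1$ this yields
\[
 \langle\phi,\ue^{-(\ud\Gamma(\omega)-\Phi(v_\Lambda))}\psi\rangle=\exp\Big(\int v_\Lambda^2\Big(\frac1\omega-\frac{1-\ue^{-\omega}}{\omega^2}\Big)\ud k\Big)\,W^0_{1,\Lambda}(\phi,\psi).
\]
Completing the square shows that $\ud\Gamma(\omega)-\Phi(v_\Lambda)\geq-\int v_\Lambda^2/\omega\,\ud k$. Hence $W^0_{1,\Lambda}(\phi,\psi)\leq\ue^J\|\phi\|\|\psi\|$.

Return to the given $\Omega$. Let $\mu_\Lambda$ be as in the previous proof and $e_\Lambda:=\inf\sigma(H_\Lambda(P)-E_\Lambda)$. The norm of a positivity-preserving operator is the supremum of its matrix elements between non-negative unit vectors. So~\eqref{eq:cutoff} and~\eqref{eq:vac} give
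\[
 \ue^{-e_\Lambda}\leq\ue^{J+\Omega(P)}\int\ue^{-x}\,\ud\mu_\Lambda(x).
\]
With $c:=\ue^{-J-\Omega(P)}$, it follows that $\mu_\Lambda([e_\Lambda,e_\Lambda+\log(2/c)])\geq c/2$. By strong resolvent convergence, the measures $\mu_\Lambda$ converge weakly to a probability measure, so they are tight. Hence $e_\Lambda$ is bounded from below.
\end{proof}

\appendix
\section{An unstable limit}\label{app}

Here we prove Proposition~\ref{prop:example}. The idea is to let a state of very negative energy escape to infinity, leaving behind a boundary condition with the wrong sign.

\paragraph{The graph.}
For $M=\N$, the occupation number basis identifies $\hilb$ with $\ell^2(\mathcal X)$, where $\mathcal X$ is the set of finite multisets in $\N$ and $\vac$ is the empty one. This identification respects positivity and multiplication operators. Let $v(j):=8^j$. Formally, $\Phi(v)$ is the adjacency matrix of the graph with edges $\{x,x+j\}$ and weights $w(x,x+j)=\sqrt{n_j(x)+1}\,v(j)$, where $n_j(x)$ is the multiplicity of $j$ in $x$.

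The vertices $x_j:=\{j,j+1\}$ and $x_j':=\{j,j+1,j+2\}$ form a path $x_1,x_1',x_2,x_2',\dots$. Define
\[
 h(x_j):=h(x_j'):=2^{-j},\qquad h(x):=\prod_j32^{-j\,n_j(x)}\quad\text{for all other }x.
\]
Then $h\in\ell^2(\mathcal X)$ and $h(\vac)=1$. To each edge we assign the number $c(x,y):=w(x,y)h(x)h(y)$. Every vertex has only finitely many neighbours on the path, so $\sum_yc(x,y)<\infty$ for all $x$. Moreover,
\begin{equation}\label{eq:c}
 \sum_yc(\vac,y)=\tfrac13,\qquad c(x_j,x_j')=2^{j+6},\qquad c(x_j',x_{j+1})=2^{j-1}.
\end{equation}

\paragraph{The limiting operator.}
Write $\psi\in\ell^2(\mathcal X)$ as $\psi=hu$, and let
\[
 \mathcal E(u):=\sum_{\text{edges }\{x,y\}}c(x,y)|u(x)-u(y)|^2.
\]
By~\eqref{eq:c} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
 |u(x_i)-u(x_j)|^2\leq C\,2^{-i}\,\mathcal E(u)\qquad(i<j),
\end{equation}
where only the edges of the path between $x_i$ and $x_j$ are needed on the right. So $u_\infty:=\lim_ju(x_j)$ exists if $\mathcal E(u)<\infty$. On this domain we set
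\[
 \mathfrak q(\psi):=\mathcal E(u)+|u(\vac)+u_\infty|^2.
\]
The domain contains all finitely supported vectors. By Fatou's lemma and~\eqref{eq:tail} the form is lower semicontinuous, hence closed. Let $H\geq0$ be the associated operator.

Take $u(\vac)=-1$ and $u=1$ elsewhere. Then $\mathfrak q(\psi)=4/3$, while $\mathfrak q(|\psi|)=4$. By the Beurling--Deny criterion~\cite[Thm.~XIII.50]{RS4}, a positivity-preserving semigroup requires $\mathfrak q(|\psi|)\leq\mathfrak q(\psi)$. So the semigroup of $H$ does not preserve positivity. It remains to show that $H$ is a renormalised Hamiltonian.

\paragraph{Approximation by matrices.}
For $\Lambda\geq3$, let $Y_\Lambda$ consist of $x'_{\Lambda-2}$, $x_{\Lambda-1}$ and all multisets of at most $\Lambda$ elements from $\{1,\dots,\Lambda-1\}$. These finite sets increase to $\mathcal X$, and $Y_\Lambda$ contains the path up to $x_{\Lambda-1}$. Let $T_\Lambda\geq0$ be the matrix on $\ell^2(Y_\Lambda)$ with quadratic form
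\[
 \mathfrak q_\Lambda(\psi):=\sum_{\text{edges in }Y_\Lambda}c(x,y)|u(x)-u(y)|^2+|u(\vac)+u(x_{\Lambda-1})|^2.
\]
We set $\mathfrak q_\Lambda=\infty$ on vectors not supported in $Y_\Lambda$. These forms have the following two properties.
\begin{itemize}
 \item If $\psi_\Lambda\to\psi$ weakly, then $\mathfrak q(\psi)\leq\liminf\mathfrak q_\Lambda(\psi_\Lambda)$. Indeed, along a subsequence with bounded $\mathfrak q_\Lambda(\psi_\Lambda)$, Fatou's lemma applies to the sum and~\eqref{eq:tail} gives $u_\Lambda(x_{\Lambda-1})\to u_\infty$.
 \item For $\psi$ in the domain of $\mathfrak q$, we have $1_{Y_\Lambda}\psi\to\psi$ and $\mathfrak q_\Lambda(1_{Y_\Lambda}\psi)\to\mathfrak q(\psi)$.
\end{itemize}
This is Mosco convergence, which is equivalent to strong convergence of the resolvents~\cite[Thm.~2.4.1]{Mo94}. Thus $(T_\Lambda+1)^{-1}\oplus0\to(H+1)^{-1}$ strongly.

\paragraph{Approximation by regular Hamiltonians.}
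The off-diagonal entries of $T_\Lambda$ are those of $-\Phi(v_\Lambda)$, except for the entry $1/h(x_{\Lambda-1})$ between $\vac$ and $x_{\Lambda-1}$. To remove it, we add the vertex $y_\Lambda:=\{\Lambda\}$, whose only neighbours in $Y_\Lambda$ are $\vac$ and $x_{\Lambda-1}$. Let
\[
 \beta:=v(\Lambda)\delta_\vac+v(\Lambda-1)\delta_{x_{\Lambda-1}},\qquad D:=v(\Lambda)v(\Lambda-1)h(x_{\Lambda-1})=8^\Lambda4^{\Lambda-1},
\]
and define on $\ell^2(Y_\Lambda)\oplus\C\delta_{y_\Lambda}$
\[
 \hat H_\Lambda:=\begin{pmatrix}T_\Lambda-D^{-1}\beta\beta^*&-\beta\\-\beta^*&-D\end{pmatrix}.
\]
By the choice of $D$, all off-diagonal entries of $\hat H_\Lambda$ agree with those of $-\Phi(v_\Lambda)$. The Schur complement of the last diagonal entry in $\hat H_\Lambda+1$ is
\[
 T_\Lambda+1+\frac{\beta\beta^*}{D(D-1)}.
\]
Since $D\to\infty$ and $\|\beta\|/D\to0$, the block inversion formula shows that $(\hat H_\Lambda+1)^{-1}-(T_\Lambda+1)^{-1}\oplus0$ tends to zero in norm.

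Finally, let $L_\Lambda$ equal the diagonal of $\hat H_\Lambda$ on $Y_\Lambda\cup\{y_\Lambda\}$, and $\kappa(1+N_\N)$ elsewhere, with $\kappa>2\|v_\Lambda\|$. Then $H_\Lambda:=L_\Lambda-\Phi(v_\Lambda)$ is regular, and its block on $Y_\Lambda\cup\{y_\Lambda\}$ is $\hat H_\Lambda$. The complementary block is bounded from below by $\kappa-2\|v_\Lambda\|$. The coupling between the two blocks is bounded and independent of $\kappa$. By block inversion again, we can choose $\kappa=\kappa(\Lambda)$ so large that
\[
 \big\|(H_\Lambda+1)^{-1}-(\hat H_\Lambda+1)^{-1}\oplus0\big\|\leq1/\Lambda.
\]
Altogether, $(H_\Lambda+1)^{-1}\to(H+1)^{-1}$ strongly. For non-real $z$, the resolvent at $z$ is obtained from these bounded self-adjoint operators by applying the continuous function $r\mapsto r/(1-(1+z)r)$. Hence $H_\Lambda\to H$ in the strong resolvent sense. \qed

\end{document}
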